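\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\newtheorem*{MTD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title{The cut locus of a closed subset and its intrinsic metric in arbitrary dimension
\footnote{Mathematics Subject Classification (2020): 53C60, 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the structure theorem of Tanaka and Sabau for the cut locus of a closed subset $N$ from Finsler surfaces to Finsler manifolds of any dimension $n$. The cut locus has a basis of contractible open sets, its components are rectifiably connected, and its intrinsic metric $\delta$ induces the subspace topology. Completeness away from $N$ holds for every $N$ only when $n=2$. For a submanifold of class $C^{k,\alpha}$, $k\ge2$, we find the best exponent in the local estimate $\delta\le Cd^\kappa$; in the smooth case it is $4/5$ for $n=2$ and $2/3$ for $n\ge3$. We also prove a converse to the theorem on surfaces: every bounded complete separable $\R$-tree is isometric to the cut locus of a convex plane curve.
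\end{abstract}

\section{Introduction}

Suppose that a fire starts on a closed set $N$ and spreads under a steady, moderate wind. Its arrival time is the distance from $N$ in a Finsler metric, and the rays along which it travels end on the cut locus of $N$. One may ask:
\medskip\\
{\it What does this set look like locally, and how far must one walk inside it to pass between two nearby points?}
\medskip

For surfaces the first question has been studied since Poincar\'e. Hebda (\cite{H}) and Itoh (\cite{I}) solved the 2-dimensional case of Ambrose's problem by controlling the length of the cut locus of a point. Shiohama and Tanaka (\cite{ShT}) treated compact subsets of Alexandrov surfaces, and Fremlin (\cite{Fr}) studied paths of finite length for closed subsets of the plane. For a closed subset of a Finsler surface, Theorem B of Tanaka and Sabau (\cite{TS}) makes four assertions. The cut locus is a local tree with rectifiably connected components; its intrinsic and induced topologies agree; its intrinsic metric is forward complete; and apart from its endpoints it consists of countably many arcs.

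In higher dimensions, Itoh and Tanaka (\cite{IT}) showed that each component of the cut locus of a {\it smooth} submanifold of a Riemannian manifold is a locally compact complete length space. This follows from the Lipschitz continuity of the distance to the cut locus, which Li and Nirenberg (\cite{LN1}) extended to $C^{2,1}$ boundaries in Finsler manifolds and which fails for less regular boundaries.

For an arbitrary closed set, much of what is known concerns the set $\Sigma_N$ of points reached by at least two shortest paths from $N$. Cannarsa, Cheng and Fathi (\cite{CCF2}) proved in the Riemannian case that $\Sigma_N$ is locally contractible, in the sense that a small neighborhood can be contracted inside a larger one. They had earlier done the same for the singular set and the cut locus of a weak KAM solution (\cite{CCF1}); see \cite{CCHW} for recent work in that setting. Miura and Tanaka (\cite{MT}) proved that $\Sigma_N$ is a countable union of delta-convex hypersurfaces up to a set of codimension two. In Euclidean space, Lieutier and Wintraecken (\cite{LW}) bounded the intrinsic diameter of certain compact parts of $\Sigma_N$.

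In this paper we determine which assertions of the structure theorem survive in higher dimensions, and we give the second one a sharp quantitative form.

Throughout, $(M,F)$ is a connected, forward complete, smooth Finsler manifold of dimension $n\ge2$, and $N\ne M$ is a nonempty closed subset. As in \cite{TS}, the infimum $d_N(y):=\inf_{q\in N}d(q,y)$ is assumed to be attained for each $y$. This is automatic if $N$ is compact or $M$ is also backward complete. An {\it $N$-segment} is a unit speed geodesic $\gamma:[0,l]\to M$ with $d_N(\gamma(t))=t$. The {\it cut locus} $C_N$ consists of the terminal points of the non-constant $N$-segments that cannot be prolonged. It contains $\Sigma_N$ and need not be closed.

For $X\subset M$, let $\delta_X(x,y)\in[0,\infty]$ be the infimum of the lengths of curves in $X$ from $x$ to $y$, and put $\delta:=\delta_{C_N}$. We call $x\in C_N$ an {\it endpoint} if it has arbitrarily small neighborhoods $W$ in $C_N$ with $W\setminus\{x\}$ contractible. For a local tree this is the usual notion.

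\begin{MTA}
Let $N$ be a closed subset of a forward complete Finsler manifold of any dimension $n$. Let $X$ be $C_N$, $\Sigma_N$, or any set between them.
\begin{enumerate}
\item Every cut point has arbitrarily small open neighborhoods $V$ in $M$ such that $V\cap X$ is contractible in itself, by a locally Lipschitz homotopy. The topological dimension of $X$ is at most $n-1$.
\item Two distinct points of a connected component of $X$ are joined by a rectifiable Jordan arc whose interior lies in $\Sigma_N$.
\item The intrinsic metric $\delta_X$ induces the subspace topology of $X$.
\item Every cut point that is not an endpoint lies in $\Sigma_N$. Hence such points are covered by countably many delta-convex hypersurfaces.
\end{enumerate}
\end{MTA}

When $n=2$, the first claim says that $C_N$ is a local tree (Remark \ref{tree}).

The next theorem makes the third claim quantitative. Submanifolds are embedded, closed as subsets, and without boundary.

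\begin{MTB}
\begin{enumerate}
\item For any closed $N$ and any $x\in\Sigma_N$, there is a constant $C_x$ such that $\delta(x,y)\le C_x\,d(x,y)$ for all cut points $y$ near $x$.
\item Let $N$ be a submanifold of class $C^{k,\alpha}$, where $k\ge2$ and $0<\alpha\le1$. Put
$$
\kappa:=\frac{s-2}{s-1},\qquad
s:=\begin{cases}\min\{k+\alpha,6\}&\text{if }n=2,\\ \min\{k+\alpha,4\}&\text{if }n\ge3.\end{cases}
$$
Then every cut point has a neighborhood in $C_N$ on which $\delta\le Cd^{\kappa}$ for some constant $C$.
\item For all $n,k,\alpha$ the exponent $\kappa$ is the best possible, even for convex hypersurfaces of $\R^n$. The exponents $4/5$ for $n=2$ and $2/3$ for $n\ge3$ are also the best possible for the cut locus of a point in a smooth Riemannian $n$-sphere.
\end{enumerate}
\end{MTB}

Completeness is the one assertion that depends on the dimension. We say that $C_N$ is {\it complete away from $N$} if every forward Cauchy sequence $\{x_j\}$ of $(C_N,\delta)$ with $\inf_j d_N(x_j)>0$ converges in $(C_N,\delta)$.

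\begin{MTC}
If $n=2$, or if $N$ is a $C^2$ submanifold, then $C_N$ is complete away from $N$. For each $n\ge3$ this fails for some compact convex hypersurface of class $C^{1,1}$ in $\R^n$.
\end{MTC}

\begin{remark}
The restriction $\inf_j d_N(x_j)>0$ is needed even for $n=2$, and the completeness assertion of \cite{TS} has to be read with it. Indeed, the cut locus of the boundary of a Euclidean square is the union of the diagonals with the four corners removed.
\end{remark}

Our last theorem shows that on Riemannian surfaces there is no further local restriction on the intrinsic metric. An {\it $\R$-tree} is a geodesic metric space in which any two points are joined by only one arc.

\begin{MTD}
For a closed subset of a complete Riemannian surface, every sufficiently small closed $\delta$-ball about a cut point is a bounded complete separable $\R$-tree. Conversely, every nonempty bounded complete separable $\R$-tree is isometric to $(C_N,\delta)$ for some closed convex curve $N\subset\R^2$ of class $C^{1,1}$.
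\end{MTD}

Finite metric graphs and trees were realized as cut loci of points by Itoh and V\^{\i}lcu (\cite{IV}) and by O'Rourke and V\^{\i}lcu (\cite{OV}). The trees in Theorem D need not be locally compact, and their branch points may be dense.

The proofs in \cite{TS} use the sectors into which $N$-segments divide a disc, and these do not exist when $n\ge3$. We use instead the sublevel sets of the excess function \eqref{excess}, together with a map into $\Sigma_N$ due to Cannarsa and Cheng (\cite{CC}), which is also the tool of \cite{CCF1,CCF2}. The exponents in Theorem B come from two facts about nonnegative functions of one variable.

\bigskip

We close the introduction with the standard facts of Finsler geometry that we need (see \cite{BCS}). Let $F^*$ be the dual norm and $H:=\frac12(F^*)^2$. The function $H$ is smooth off the zero section of $T^*M$, 2-homogeneous and fiberwise strongly convex. So in a chart $dH$ is locally Lipschitz and, locally uniformly in $x$,
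\begin{equation}\label{mono}
(H_p(x,p)-H_p(x,p'))\cdot(p-p')\ge c|p-p'|^2 .
\end{equation}
Here $|\cdot|$ is the Euclidean norm of the chart, and $c,C$ denote positive constants that may change from line to line. The orbits of the Hamiltonian flow $\Phi_t$ of $H$ are the constant speed geodesics $\gamma$ together with their {\it momenta} $g_{\dot\gamma}(\dot\gamma,\cdot)$, where $g$ is the fundamental tensor.

Closed forward balls are compact, and any two points are joined by a minimal geodesic. For small $r$, the map $\exp_x$ is a $C^1$-diffeomorphism of the tangent ball of radius $r$ onto $B_r(x):=\{y\mid d(x,y)<r\}$. In a neighborhood of the diagonal, $d$ is smooth off the diagonal and $d^2$ is $C^1$. Moreover, $d$ is smooth near $(\gamma(t_1),\gamma(t_2))$, $t_1<t_2$, whenever $\gamma$ is minimal on an interval strictly containing $[t_1,t_2]$. Where $d$ is smooth, its partial differentials $-\partial_1d$ and $\partial_2d$ are the initial and final momenta of the unit speed minimal geodesic.

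Finally, we use Theorem 2.3 of \cite{TS}: $d_N$ is differentiable at $y\notin N$ exactly when $y\notin\Sigma_N$, and its differential is then the final momentum of the $N$-segment to $y$.

\section{The distance function and a Lipschitz map into $\Sigma_N$}

From now on we write $u:=d_N$. Define the {\it excess}
\begin{equation}\label{excess}
E(x,y):=u(x)+d(x,y)-u(y)\ge0 .
\end{equation}
It satisfies
\begin{equation}\label{tri}
E(x,z)\le E(x,y)+E(y,z),
\end{equation}
with equality if $y$ lies on a minimal geodesic from $x$ to $z$. For $y\notin N$ put
$$\tau(y):=\sup\{d(y,z)\mid E(y,z)=0\}\in[0,\infty].$$
If $E(y,z)=0$, then any $N$-segment to $y$, followed by any minimal geodesic from $y$ to $z$, has length $u(z)$ and so is an $N$-segment. Thus $\tau(y)$ is the length by which an $N$-segment to $y$ can be prolonged, and $C_N=\{\tau=0\}$. In particular, an interior point of an $N$-segment is not a cut point and admits only one $N$-segment.

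\begin{lemma}\label{usc}
Let $y_j\to y\notin N$. Then $\limsup\tau(y_j)\le\tau(y)$, and any sequence of $N$-segments to $y_j$ has a subsequence converging in $C^1$ to an $N$-segment to $y$.
\end{lemma}
\begin{proof}
If $\tau(y_j)>t$ for infinitely many $j$, choose $z_j$ with $d(y_j,z_j)=t$ and $E(y_j,z_j)=0$. A limit point of $\{z_j\}$ shows that $\tau(y)\ge t$.

For the second claim, we may assume that the final velocities converge to some $v$. A short geodesic with final velocity $v$ starts at a point $a$ with $E(a,y)=0$, so it is the last part of an $N$-segment. The claim follows from the continuous dependence of geodesics on their final data.
\end{proof}

Let $B$ be a coordinate ball with compact closure in $M\setminus N$, and fix a small $\rho>0$. For $y\in B$, let $a$ be the point at distance $\rho$ before $y$ on an $N$-segment to $y$. The function $u(a)+d(a,\cdot)$ touches $u$ from above at $y$, and its Hessian near $y$ is bounded independently of $y$. This gives the familiar fact that $u-K|\cdot|^2$ is concave on $B$ for some $K$.

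The superdifferential $D^+u(y)$ is therefore the set of covectors $p$ such that
\begin{equation}\label{sc}
u(w)\le u(y)+p\cdot(w-y)+K|w-y|^2\qquad(w\in B).
\end{equation}
It contains the final momentum of every $N$-segment to $y$. Since $u(y)\le u(w)+d(w,y)$, its elements satisfy $F^*(p)\le1$.

The map $P$ below and its first two properties come from \cite{CC,CCF1,CCF2}. The estimates belong to the theory of Lax--Oleinik regularization (\cite{Be,Ar}), and the third property is close to the results of \cite{CCHW}. We give a full proof, because our Hamiltonian is not $C^2$ and we need Lipschitz continuity in both variables up to $t=0$.

\begin{proposition}\label{push}
Each point of $M\setminus N$ is the center of a coordinate ball $U$ for which there are $t_0>0$ and a Lipschitz map $P:[0,t_0]\times U\to M\setminus N$ with $P(0,y)=y$ and the following properties.
\begin{enumerate}
\item If $t\le\tau(y)$, then $E(y,P(t,y))=0$.
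\item If $t>\tau(y)$, then $P(t,y)\in\Sigma_N$.
\item If $x,y\in U$ and $0<t\le\min\{\tau(y),t_0\}$, then $|p-du_y|\le C|x-y|/t$ for all $p\in D^+u(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $B$ as above, and take $U$ such that the concentric ball $3U$ has closure in $B$. We construct $P$ on $3U$. We choose $t_0<\inf_Bu$ so small that all the orbits below stay over $B$.

For $y\in3U$ and $0<t\le t_0$, consider
\begin{equation}\label{J}
J(z):=u(z)-\frac{d(y,z)^2}{2t}-\frac t2=u(y)-E(y,z)-\frac{(d(y,z)-t)^2}{2t}.
\end{equation}
Since $J(z)<J(y)$ when $d(y,z)>2t$, the function $J$ attains its maximum $u_t(y)$ at some point $z$. The covector $p:=\partial_2(d^2/2t)(y,z)$ belongs to $D^+u(z)$, and $y$ is the base point of $\Phi_{-t}(z,p)$.

Now let $p\in D^+u(z)$ and $p'\in D^+u(z')$ be arbitrary, with $z,z'$ near $3U$. Write $(Z(\xi),\Pi(\xi))$ for the difference $\Phi_{-\xi}(z,p)-\Phi_{-\xi}(z',p')$ in the chart, and put $Z:=Z(0)$, $\Pi:=\Pi(0)$, $Y:=Z(t)$. We claim that, if $t_0$ is small,
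\begin{equation}\label{flow}
|Z|+t|\Pi|\le C|Y| .
\end{equation}
Gronwall's inequality gives
\begin{equation}\label{gron}
|Z(\xi)-Z|+|\Pi(\xi)-\Pi|\le C\xi(|Z|+|\Pi|).
\end{equation}
By \eqref{mono} and \eqref{gron},
\begin{align*}
-\Pi\cdot\dot Z(\xi)&\ge c|\Pi(\xi)|^2-C|\Pi(\xi)||Z(\xi)|-C\xi(|Z|+|\Pi|)^2\\
&\ge\tfrac c2|\Pi|^2-C|Z|^2 .
\end{align*}
We integrate over $[0,t]$ and use $\Pi\cdot Z\le2K|Z|^2$, which follows from \eqref{sc}. This gives $\frac c2t|\Pi|^2\le C|Z|^2+|\Pi||Y|$, and hence
$$t|\Pi|\le C(|Y|+\sqrt t\,|Z|).$$
By \eqref{gron} we also have $|Z|\le|Y|+Ct(|Z|+|\Pi|)$. For small $t_0$ these two inequalities imply \eqref{flow}.

By \eqref{flow}, the maximum point of $J$ is unique. We call it $P(t,y)$. If $(z',p')$ corresponds to $(t',y')$, then the base point of $\Phi_{-t}(z',p')$ is within $C|t-t'|$ of $y'$. So \eqref{flow} yields
$$|P(t,y)-P(t',y')|\le C(|y-y'|+|t-t'|),$$
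and $P$ extends to $t=0$ by $P(0,y)=y$.

By \eqref{J} we have $u_t\le u$. If $t\le\tau(y)$, then $u_t(y)=u(y)$, and the first property follows. If $z=P(t,y)\notin\Sigma_N$, then $p=du_z$ is the final momentum of the $N$-segment to $z$. Hence $y$ lies on this segment at distance $t$ before $z$, and $\tau(y)\ge t$. This proves the second property.

Since $d^2$ is $C^1$ and the maximum point is unique, $u_t$ is differentiable, and its differential at $y$ is the covector $\Phi_{-t}(z,p)$. By \eqref{flow} and \eqref{gron}, $du_t$ is Lipschitz with constant $C/t$. If $t\le\tau(y)$, then $u_t$ touches $u$ from below at $y$, so
$$u(w)\ge u(y)+du_y\cdot(w-y)-\frac Ct|w-y|^2\qquad(w\in3U).$$
Let $x,y\in U$ and $p\in D^+u(x)$, and take $w=x+h$ with $|h|=|x-y|$. Two applications of \eqref{sc} give
$$u(w)\le u(y)+du_y\cdot(x-y)+p\cdot h+2K|h|^2.$$
Thus $(du_y-p)\cdot h\le C|h|^2/t$ for all such $h$. This is the third property for $x\ne y$, and the case $x=y$ is trivial.
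\end{proof}

For $x\in C_N$, the curve $t\mapsto P(t,x)$ is Lipschitz and lies in $\Sigma_N$ for $t>0$. Hence $\Sigma_N$ is dense in $C_N$ with respect to both $d$ and $\delta$.

\section{The cut locus has contractible neighborhoods}

For a cut point $x$ and $\varepsilon>0$, define the open set
$$V_\varepsilon(x):=\{y\in M\mid E(x,y)<\varepsilon\}.$$

\begin{lemma}\label{V}
The sets $V_\varepsilon(x)$ form a neighborhood basis at $x$ in $M$. If $y\in V_\varepsilon(x)$, then $V_\varepsilon(x)$ contains every minimal geodesic from $x$ to $y$, and every point $z$ with $E(y,z)=0$.
\end{lemma}
\begin{proof}
The second sentence follows from \eqref{tri} and its equality case. Since $\tau(x)=0$, the function $E(x,\cdot)$ has a positive minimum on the compact sphere $\{d(x,\cdot)=r\}$ for each small $r>0$. If $\varepsilon$ is smaller than this minimum, a minimal geodesic from $x$ to a point of $V_\varepsilon(x)$ cannot meet the sphere. Hence $V_\varepsilon(x)\subset B_r(x)$.
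\end{proof}

\begin{theorem}\label{contr}
Let $x\in C_N$ and let $\varepsilon$ be sufficiently small. Then for every $X$ with $\Sigma_N\subset X\subset C_N$, the set $V_\varepsilon(x)\cap X$ is contractible in itself by a locally Lipschitz homotopy.
\end{theorem}
\begin{proof}
Take $U$, $t_0$ and $P$ from Proposition \ref{push} at $x$. Choose $\varepsilon$ so that $V:=V_\varepsilon(x)$ lies in a normal ball $B_r(x)\subset U$ and has diameter at most $t_0/2$. By Lemma \ref{V}, the $C^1$ homotopy
$$S_\lambda(y):=\exp_x\bigl((1-\lambda)\exp_x^{-1}y\bigr),\qquad\lambda\in[0,1],$$
contracts $V$ in itself. The same lemma shows that each $y\in V$ satisfies $\tau(y)\le t_0/2$, and that $P(t,y)\in V$ for $t\le\tau(y)$.

Call a number $t$ {\it admissible} for $y\in V$ if $\tau(y)<t<t_0$ and $P([0,t]\times\{y\})\subset V$. The admissible numbers for $y$ form a nonempty interval. By Lemma \ref{usc}, a number admissible for $y$ is admissible for all points near $y$. A partition of unity therefore gives a smooth function $T$ on $V$ such that $T(y)$ is admissible for $y$.

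Put $R_\lambda(y):=P(\lambda T(y),y)$. Then $R_0$ is the identity, $R_1(V)\subset V\cap\Sigma_N$, and $R_\lambda(V\cap C_N)\subset V\cap\Sigma_N$ for $\lambda\in(0,1]$. The homotopy $R_\lambda$, followed by the homotopy $R_1\circ S_\lambda$, contracts $V\cap X$ in itself to the point $R_1(x)$.
\end{proof}

Interior points of $N$-segments are dense in $M\setminus N$, so $C_N$ has empty interior. A subset of an $n$-manifold with empty interior has dimension at most $n-1$ (\cite[Chapter IV]{HW}). This completes the first claim of Theorem A.

If $x\in C_N\setminus\Sigma_N$, we may take $X=C_N\setminus\{x\}$ in Theorem \ref{contr}. Hence $x$ is an endpoint. The non-differentiability set of a concave function is covered by countably many delta-convex hypersurfaces (\cite{Z}), and so the same holds for $\Sigma_N$. This proves the fourth claim.

\begin{remark}\label{tree}
In a separable metric space of dimension at most one, every continuous map from a closed subset to the circle extends to the whole space (\cite[Chapter VI]{HW}). So every Jordan curve in such a space is a retract of it. For $n=2$, the contractible set $V_\varepsilon(x)\cap C_N$ therefore contains no Jordan curve, and any two of its points are joined in it by exactly one arc.
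\end{remark}

\section{Rectifiable arcs and the intrinsic topology}

We now push curves of $M$ into $\Sigma_N$. A similar device, with a Euclidean gradient flow in place of $P$, is used in \cite{LW}.

\begin{lemma}\label{path}
Let $U$ and $t_0$ be as in Proposition \ref{push}. Let $\beta$ be a Lipschitz curve in $U$ of Euclidean length $r$ which joins two cut points $x,y$, and suppose that $m:=\max\tau\circ\beta<t_0$. Then for each $t\in(m,t_0)$, the points $x$ and $y$ are joined, in either direction, by a curve of length at most $C(r+t)$ which lies in $\Sigma_N$ except possibly for its ends. In particular, if $\Sigma_N\cup\{x,y\}\subset X$, then
\begin{equation}\label{dl}
\delta_X(x,y)+\delta_X(y,x)\le C(r+m).
\end{equation}
\end{lemma}
\begin{proof}
Follow $P(\cdot,x)$ from $x$ to $P(t,x)$, then $P(t,\beta(\cdot))$ to $P(t,y)$, and then $P(\cdot,y)$ backward to $y$. The claims follow from Proposition \ref{push}.
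\end{proof}

\begin{theorem}\label{top}
The second and third claims of Theorem A and the first claim of Theorem B hold.
\end{theorem}
\begin{proof}
Let $x_j\to x$ in $X$. By Lemma \ref{usc}, the maximum of $\tau$ on the coordinate segment from $x$ to $x_j$ tends to zero. By \eqref{dl}, both $\delta_X(x,x_j)$ and $\delta_X(x_j,x)$ tend to zero. Since $d\le\delta_X$, the two topologies agree.

For $x_0\in\Sigma_N$, let $Y(x_0)$ be the set of points of $X$ reached from $x_0$ by a rectifiable curve which lies in $\Sigma_N$ except possibly for its end. These sets cover $X$, by the observation after Proposition \ref{push}. Each $x\in X$ is the center of a ball $W\subset U$ on which $\tau<t_0$. If $W$ meets $Y(x_0)$, then so does $W\cap\Sigma_N$, and Lemma \ref{path} gives $W\cap X\subset Y(x_0)$. Thus $Y(x_0)$ is open and closed in $X$. So two points of one component are joined, by way of some $x_0$, by a rectifiable curve with interior in $\Sigma_N$. This curve contains a rectifiable Jordan arc with the same ends.

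Finally, let $x\in\Sigma_N$, and choose $p\ne p'$ in $D^+u(x)$. The third property in Proposition \ref{push} gives
$$\min\{\tau(w),t_0\}\,|p-p'|\le C|x-w|\qquad(w\in U).$$
Applying \eqref{dl} to coordinate segments, we obtain $\delta(x,y)\le C_x\,d(x,y)$ for cut points $y$ near $x$.
\end{proof}

\section{Key lemmas for a submanifold}

For $s>1$ we write $\cC^s$ for the class $C^{k,\alpha}$ with $k+\alpha=s$ and $0<\alpha\le1$. Thus $\cC^2=C^{1,1}$ and $\cC^4=C^{3,1}$. The aim of this section is to prove Lemmas \ref{four} and \ref{six}. We start with two preliminary facts, of which the second is known for hypersurfaces (\cite{LN2}).

\begin{lemma}\label{hess}
Let a unit speed geodesic $\gamma$ be minimal on an interval strictly containing $[t_1,t_2]$, where $t_1<t_2$. Then
$$m_{t_2}(a):=1-\partial_2d(a,\gamma(t_2))\cdot\dot\gamma(t_2)$$
is smooth and nonnegative near $\gamma(t_1)$ and vanishes at that point. Its Hessian there is positive on every vector not parallel to $\dot\gamma(t_1)$.
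\end{lemma}
\begin{proof}
Put $y:=\gamma(t_2)$. The map $\Psi(a):=\partial_2d(a,y)$ takes values in the strongly convex hypersurface $\{F^*=1\}$ of $T_y^*M$. On this hypersurface, $p\mapsto1-p\cdot\dot\gamma(t_2)$ has the nondegenerate minimum $0$ at $\Psi(\gamma(t_1))$.

Since $a$ is the base point of $\Phi_{-d(a,y)}(y,\Psi(a))$, the map $a\mapsto(d(a,y),\Psi(a))$ is an immersion. So $d\Psi$ has rank $n-1$. Its kernel at $\gamma(t_1)$ is spanned by $\dot\gamma(t_1)$, because $\Psi$ is constant along $\gamma$.
\end{proof}

\begin{lemma}\label{reg}
Let $N$ be a submanifold of class $C^2$ (respectively $\cC^s$, $s>2$). If $\tau(y)>0$, then $u$ is of class $C^2$ (respectively $\cC^s$) near $y$. In particular, $C_N$ is closed in $M\setminus N$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the $N$-segment through $y=\gamma(l)$, and let $0<t<\tau(y)$. For $q\in N$ near $q_0:=\gamma(0)$,
$$d(q,y)=d(q,\gamma(l+t))-t+\int_l^{l+t}m_\xi(q)\,d\xi .$$
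The first term on the right has a minimum on $N$ at $q_0$. Hence the initial momentum of $\gamma$ annihilates $T_{q_0}N$, and $\gamma$ is not tangent to $N$. By Lemma \ref{hess}, $q_0$ is a nondegenerate minimum of $d(\cdot,y)|_N$.

For $w$ near $y$, the implicit function theorem gives a unique critical point $q(w)$ of $d(\cdot,w)|_N$ near $q_0$, and $q(\cdot)$ is of class $C^1$ (respectively $\cC^{s-1}$). By Lemma \ref{usc}, all $N$-segments to $w$ start near $q_0$, hence at $q(w)$. So $u(w)=d(q(w),w)$ and $du_w=\partial_2d(q(w),w)$, which gives the regularity.

A neighborhood of $y$ is thus disjoint from $\Sigma_N$. By density it is disjoint from $C_N$.
\end{proof}

In the rest of this section $N$ is a submanifold of class $\cC^s=C^{k,\alpha}$ with $2<s\le6$, and $\kappa=(s-2)/(s-1)$. We consider points $y_j\to y\notin N$ and positive numbers $t_j,r_j$ such that
\begin{equation}\label{seq}
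t_j\le\tau(y_j),\qquad t_j\to0,\qquad r_j^\kappa/t_j\to0 .
\end{equation}
Put $\lambda_j:=t_j^{1/(s-2)}$. Then
\begin{equation}\label{scale}
\lambda_j\to0,\qquad t_j\lambda_j^2=\lambda_j^s,\qquad r_j/t_j=o(\lambda_j).
\end{equation}
Let $\gamma_j:[0,l_j+t_j]\to M$ be the $N$-segment with $\gamma_j(l_j)=y_j$, and let $z_j$ be its terminal point. After passing to a subsequence, $\gamma_j$ converges to an $N$-segment $\gamma:[0,l]\to M$ to $y$.

Fix a small smooth disc $D$ of codimension one, transverse to $\gamma$ at $\gamma(l/2)$, and identify it with a ball of $\R^{n-1}$. For $x$ near $y$, define
$$f_x(a):=E(a,x)\ge0\qquad(a\in D).$$
By Lemma \ref{reg}, these functions are uniformly bounded in $\cC^s(D)$. Let $a_j$ be the point where $\gamma_j$ crosses $D$, and put $g_j:=f_{z_j}$. Then $g_j\ge0$ and $g_j(a_j)=0$.

\begin{lemma}\label{gen}
If $D$ is small enough, the following hold for all large $j$ and all $x$ with $|x-y_j|\le r_j$.
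\begin{enumerate}
\item Each $N$-segment to $x$ crosses $D$ at a zero of $f_x$ within distance $Cr_j/t_j$ of $a_j$. Distinct segments give distinct zeros.
\item The function $\psi:=f_x-g_j$ satisfies $\operatorname{Hess}\psi\ge ct_j$ on $D$, and $|d\psi(a_j)|\le Cr_j$.
\item Let $b\ne b'$ be two zeros of $f_x$, and put $w:=(b'-b)/|b'-b|$. Then $\partial_w^2g_j(b^*)\le-ct_j$ at some point $b^*$ of the segment $[b,b']$.
\end{enumerate}
\end{lemma}
\begin{proof}
A unit speed geodesic whose final point and momentum are near those of $\gamma$ crosses $D$ at a point which depends smoothly on these data. So the first claim follows from the third property in Proposition \ref{push} and the fact that distinct $N$-segments to $x$ share no interior point.

The function
$$d(a,y_j)+t_j-d(a,z_j)=\int_{l_j}^{l_j+t_j}\bigl(1-\partial_2d(a,\gamma_j(\xi))\cdot\dot\gamma_j(\xi)\bigr)\,d\xi$$
has a minimum at $a_j$. After division by $t_j$, it converges in $C^2(D)$ to $m_l$. By Lemma \ref{hess}, the Hessian of $m_l|_D$ is uniformly positive if $D$ is small. Up to an additive constant, $\psi$ differs from the displayed function by $d(\cdot,x)-d(\cdot,y_j)$, whose $C^2$ norm is $O(r_j)=o(t_j)$. This proves the second claim.

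Finally, $\partial_wf_x$ vanishes at $b$ and at $b'$. So $\partial^2_wf_x(b^*)=0$ at some point $b^*$ between them, and the third claim follows from the second.
\end{proof}

The next proof bounds the second derivative of a nonnegative function from below by means of a symmetric difference, an idea familiar from \cite{FP}.

\begin{lemma}\label{four}
Let $s\le4$. Then for large $j$ there is no $x\in\Sigma_N$ with $|x-y_j|\le r_j$.
\end{lemma}
\begin{proof}
Suppose that such a point exists for infinitely many $j$. Two $N$-segments to it give $b,b',b^*$ and $w$ as in Lemma \ref{gen}.

The restriction of $f_x$ to $[b,b']$ has a double zero at each end. By Rolle's theorem, each of its derivatives of order at most $k\le3$ vanishes somewhere on this segment. Starting from the H\"older bound for the $k$-th derivative and integrating $k$ times, we get
$$f_x(b^*)\le C|b-b'|^s=o(\lambda_j^s).$$
Since $\psi$ is convex and $\psi(a_j)=f_x(a_j)\ge0$, we have $\psi(b^*)\ge-Cr_j^2/t_j$. Hence $g_j(b^*)=o(\lambda_j^s)$ by \eqref{scale}.

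Fix $\eta>0$. In the following Taylor expansion the terms of odd order cancel:
\begin{align*}
0&\le g_j(b^*+\eta\lambda_jw)+g_j(b^*-\eta\lambda_jw)\\
&\le2g_j(b^*)-ct_j\eta^2\lambda_j^2+C\eta^s\lambda_j^s
=\bigl(o(1)-c\eta^2+C\eta^s\bigr)\lambda_j^s .
\end{align*}
As $s>2$, this is impossible if $\eta$ is small and $j$ is large.
\end{proof}

\begin{lemma}\label{six}
Let $n=2$ and $s\le6$. Then for large $j$ there are no points $x,x'\in\Sigma_N$ within distance $r_j$ of $y_j$ such that the $N$-segments to $x$ cross $D$ on one side of $a_j$ and those to $x'$ cross it on the other.
\end{lemma}
\begin{proof}
Suppose that such points exist for infinitely many $j$. Now $D$ is an interval. Put $G(\xi):=\lambda_j^{-s}g_j(a_j+\lambda_j\xi)$. Then $G\ge0$, $G(0)=G'(0)=0$, and the $\alpha$-H\"older constant of $G^{(k)}$ is bounded independently of $j$. Lemma \ref{gen} gives numbers $\xi_1<0<\xi_2$, tending to zero as $j\to\infty$, with $G''(\xi_i)\le-c$.

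Since $k\le5$, the Taylor polynomial of $G$ of order $k$ at $0$ is $\xi^2q(\xi)$ with $\deg q\le3$. It satisfies
$$|G-\xi^2q|\le C|\xi|^s,\qquad|G''-(\xi^2q)''|\le C|\xi|^{s-2}.$$
Fix $\eta>0$ with $C\eta^{s-2}\le c/4$. Then
$$Q(\xi):=q(\xi)+c/4=A_0+A_1\xi+A_2\xi^2+A_3\xi^3$$
is nonnegative on $[-\eta,\eta]$. For large $j$ and $i=1,2$,
$$(\xi^2Q)''(\xi_i)=2A_0+6A_1\xi_i+12A_2\xi_i^2+20A_3\xi_i^3<0 .$$
Take the convex combination of these two inequalities that eliminates $A_1$. With $\mu:=-\xi_1\xi_2>0$, it reads
\begin{equation}\label{neg}
2A_0+\mu\bigl(12A_2+20A_3(\xi_1+\xi_2)\bigr)<0 .
\end{equation}

On the other hand, the even part of $Q$ dominates the odd part on $[-\eta,\eta]$. So $A_0$ and $S:=A_0+A_2\eta^2$ are nonnegative, and $|A_1\xi+A_3\xi^3|\le A_0+S$ on this interval. Hence $|A_3|\le C_\eta(A_0+S)$. Substituting $A_2=(S-A_0)/\eta^2$, we see that the left side of \eqref{neg} is at least
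$$(2-o(1))A_0+\mu\,(12\eta^{-2}-o(1))S\ge0 ,$$
a contradiction.
\end{proof}

\section{The proof of Theorem B}

\begin{theorem}\label{holder}
The second claim of Theorem B holds.
\end{theorem}
\begin{proof}
The submanifold $N$ is of class $\cC^s$. Suppose that the estimate fails near a cut point $y$. Then there are cut points $x_j\ne x_j'$ tending to $y$ with
$$\bigl(\delta(x_j,x_j')+\delta(x_j',x_j)\bigr)\big/|x_j-x_j'|^\kappa\to\infty .$$
By density we may take them in $\Sigma_N$, and by symmetry we may assume that $u(x_j)\le u(x_j')$.

Let $\beta_j$ be the unit speed minimal geodesic from $x_j$ to $x_j'$, and let $r_j\le C|x_j-x_j'|$ be its Euclidean length. Let $\tau$ attain its maximum $t_j$ on $\beta_j$ at $y_j$. By Lemma \ref{usc} and \eqref{dl}, the conditions \eqref{seq} hold for large $j$. If $s\le4$, this contradicts Lemma \ref{four}. It remains to treat $n=2$.

We use the notation of the previous section. Choose coordinates along $\gamma$, slightly extended as a geodesic, in which $\gamma$ is horizontal and $D$ is vertical. For large $j$, the parts after $D$ of $\gamma_j$ and of the $N$-segments to $x_j,x_j'$ are graphs over the horizontal axis. Since $r_j=o(t_j)$, the segment $\gamma_j$ continues beyond the abscissas of all points of $\beta_j$. Hence the cut points $x_j,x_j'$ are not on $\gamma_j$, and the $N$-segments to them do not meet $\gamma_j$ from $D$ onward. By Lemma \ref{six}, we reach a contradiction once we show that $x_j$ and $x_j'$ lie on opposite sides of $\gamma_j$.

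The curves $\beta_j$ and $\gamma_j$ meet at $y_j$. Suppose that for infinitely many $j$ they are tangent there or meet again. Along a subsequence, the velocity of $\beta_j$ then converges uniformly to a nonzero multiple of $\dot\gamma(l)$.

If the multiple is positive, the two curves have the same velocity at $y_j$ or pass through two points in the same order. Short minimal geodesics are unique, so in either case $\beta_j$ is a part of $\gamma_j$. This has been excluded.

If the multiple is negative, let $p_j$ be the final momentum of an $N$-segment to $x_j$. It converges to the final momentum of $\gamma$. So for large $j$, \eqref{sc} gives
$$u(x_j')-u(x_j)\le p_j\cdot(x_j'-x_j)+K|x_j'-x_j|^2<0,$$
contrary to our choice of order.

Thus, for large $j$, $\beta_j$ meets $\gamma_j$ exactly once, and transversally. Its ends therefore lie on opposite sides of $\gamma_j$.
\end{proof}

The examples for the third claim are given by support functions. Let $h_0\ge0$ be a function of class $\cC^s$, $s\ge2$, on $S^{n-1}$. For a large constant $R$, the function $h:=R+h_0$ is the support function of a convex body $\Omega$. Its boundary $N$ is of class $\cC^s$, and is smooth if $h_0$ is. Indeed, for $s>2$ the Gauss map is the inverse of the $\cC^{s-1}$ embedding $\omega\mapsto h(\omega)\omega+\nabla h(\omega)$, and for $s=2$ the body is an outer parallel body of another convex body.

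All cut points lie inside $\Omega$, where
\begin{equation}\label{supp}
u(x)=\min_{\omega\in S^{n-1}}\bigl(h(\omega)-x\cdot\omega\bigr).
\end{equation}
The $N$-segments to $x$ correspond bijectively to the minimizers $\omega$. If $h_0(\omega)=0$, then the radius from $R\omega$ to the origin is an $N$-segment, so its interior contains no cut point.

\begin{example}\label{ex3}
Let $n\ge3$ and $2\le s\le4$. Put
$$h_0(\omega):=\varphi(\omega_1^2,\omega_2^2),\qquad\varphi(b_1,b_2):=\frac{(b_1-b_2)^2}{(b_1+b_2)^{2-s/2}},\qquad\varphi(0,0):=0 .$$
As a function of $(\omega_1,\omega_2)$, $h_0$ is homogeneous of degree $s$ and smooth off the origin. So it is of class $\cC^s$, and for $s=4$ it is a polynomial. The function $\varphi$ is convex on the quadrant, because $v^2/w$ is convex and non-increasing in $w>0$, while $(b_1+b_2)^{2-s/2}$ is concave.

Suppose that $x_1x_2x_3\ne0$. A minimizer $\omega$ in \eqref{supp} has $x_i\omega_i\ge0$ for all $i$, and $b:=(\omega_1^2,\dots,\omega_n^2)$ minimizes
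$$\varphi(b_1,b_2)-\sum_i|x_i|\sqrt{b_i}$$
on the standard simplex. If $x_i=0$ then $b_i=0$, since otherwise we could lower the value by transferring $b_i$ to $b_3$. On the remaining face the function is strictly convex. So $\omega$ is unique and $x\notin\Sigma_N$.

By density, $C_N\subset\{x_1x_2x_3=0\}$. Also, the origin is the only cut point with $x_1=x_2=0$. Therefore
\begin{equation}\label{sheets}
C_N\cap\{x_3>0\}\subset\{x_1=0,\ x_2\ne0\}\cup\{x_2=0,\ x_1\ne0\}.
\end{equation}

Now let $x=(0,\xi,t,0,\dots,0)$ with small $\xi,t>0$, and suppose that $x\notin\Sigma_N$. By symmetry the minimizer is $(0,v,\sqrt{1-v^2},0,\dots,0)$, where $v$ minimizes $v^s-\xi v-t\sqrt{1-v^2}$ on $[0,1]$. Comparison with $v=0$ shows that $0<v^{s-1}\le\xi$. Hence $t':=t/\sqrt{1-v^2}\le2t$, and
$$\xi=v(sv^{s-2}+t').$$
Increasing $b_1$ at the expense of $b_3$ cannot lower the value, so $(s/2-4)v^{s-2}+t'/2\ge0$. Thus
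$$sv^{s-2}\le(8-s)v^{s-2}\le2t.$$
For $s=2$ this is impossible. For $s>2$ it gives $\xi\le4t^{1/\kappa}$, where $\kappa=(s-2)/(s-1)$. We conclude that, for small $\xi,t>0$,
\begin{equation}\label{sing}
(0,\xi,t,0,\dots,0)\in\Sigma_N\quad\text{if $s=2$, or if $s>2$ and $\xi>4t^{1/\kappa}$.}
\end{equation}

Let $s>2$ and $\xi=5t^{1/\kappa}$. The points $(0,\xi,t,0,\dots,0)$ and $(\xi,0,t,0,\dots,0)$ are cut points at distance $5\sqrt2\,t^{1/\kappa}$. By \eqref{sheets}, a curve joining them in $C_N$ must meet $\{x_3=0\}$, so their intrinsic distance is at least $2t$. No exponent larger than $\kappa$ is therefore possible near the origin.
\end{example}

\begin{example}\label{ex2}
Let $n=2$ and $2<s\le6$. We regard $\omega$ as an angle and write $\nu(\omega):=(\cos\omega,\sin\omega)$. Put $\omega_j:=2^{-j}$ and $h_0(\omega):=\sum_{j\ge1}h_j(\omega-\omega_j)$. Here each $h_j\ge0$ is smooth, even and supported in $\{|\omega|<2^{-j-2}\}$, and
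$$h_j(0)=h_j(\varepsilon_j)=0,\qquad\max_{[0,\varepsilon_j]}h_j\ge c\eta_j\varepsilon_j^s,\qquad0<\varepsilon_j<\min\{\eta_j^j,2^{-j-3}\}.$$

For $s<6$, take $\eta_j:=2^{-j}$ and $h_j(\omega):=\eta_j\varepsilon_j^s\chi(\omega/\varepsilon_j)$, where $\chi\ge0$ is a fixed nonzero even smooth function supported in $\{0<|\omega|<1\}$. Then $h_0$ is of class $\cC^s$.

For $s=6$, take
$$h_j(\omega):=\eta_j\chi_j(\omega)\,\omega^2(\omega^2-\varepsilon_j^2)^2,$$
where $\chi_j$ is an even cut-off function equal to $1$ for $|\omega|\le2^{-j-3}$. We first choose $\eta_j>0$ so that $\|h_j\|_{C^j}\le2^{-j}$ for every $\varepsilon_j\in(0,1)$, and then choose $\varepsilon_j$. In this case $h_0$ is smooth.

Let $\omega^*$ be a maximum point of $h$ on $[\omega_j,\omega_j+\varepsilon_j]$. The point of $N$ with outer normal $\nu(\omega^*)$ is $h(\omega^*)\nu(\omega^*)$. So the cut point along its inner normal has the form $x_j=\ell_j\nu(\omega^*)$. By \eqref{supp},
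$$h(\omega^*)-\ell_j=u(x_j)\le R-\ell_j\cos(\omega^*-\omega_j),$$
and hence $\ell_j\ge c\eta_j\varepsilon_j^{s-2}$.

For a point in the sector between the directions $\omega_j\pm\varepsilon_j$, the minimum in \eqref{supp} is attained within this range of directions, because $h\ge R$ with equality at its ends. So in this sector $u$ is symmetric about the direction $\omega_j$, and the mirror image $x_j'$ of $x_j$ is also a cut point.

The radii in the directions $\omega_j$ and $\omega_j+\varepsilon_j$ are $N$-segments. Hence a curve in $C_N$ from $x_j$ to $x_j'$ passes through the origin. Thus $\delta(x_j,x_j')\ge2\ell_j$, while $d(x_j,x_j')\le2\ell_j\varepsilon_j\to0$. For $\kappa<\kappa'<1$, since $\eta_j\ge\varepsilon_j^{1/j}$,
$$\frac{\delta(x_j,x_j')}{d(x_j,x_j')^{\kappa'}}\ge c\,\eta_j^{1-\kappa'}\varepsilon_j^{-(s-1)(\kappa'-\kappa)}\to\infty .$$
The set $C_N$ is compact, so the estimate with exponent $\kappa'$ fails near some cut point.
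\end{example}

To finish the proof of Theorem B, we turn the smooth examples into cut loci of points by a standard gluing (compare \cite{GS}). On an outer collar of $\Omega$, the Euclidean metric has the form $d\rho^2+g_\rho$, where $\rho=2-d_N\in[1,2]$ and $g_\rho$ is a metric on $S^{n-1}$. Extend $g_\rho$ to a smooth family of metrics for $\rho\in(0,2]$ which equals $\rho^2$ times the round metric for small $\rho$. Adding a point $p$ at $\rho=0$, we obtain a smooth Riemannian $n$-sphere containing $\Omega$. The distance from $p$ is $\rho$ outside $\Omega$ and $2+d_N$ inside. So the cut locus of $p$ is $C_N$.

\section{Completeness of the intrinsic metric}

\begin{proof}[Proof of Theorem C]
Let $\{x_j\}$ be a forward Cauchy sequence for $\delta$ with $\inf_j u(x_j)>0$. Since $d\le\delta$, it converges in $M$ to a point $q\notin N$. By Theorem \ref{top}, it suffices to show that $q\in C_N$. For a $C^2$ submanifold, this follows from Lemma \ref{reg}.

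Let $n=2$, and suppose that $q$ is an interior point of an $N$-segment $\gamma$. Choose a chart centered at $q$ which contains $[-2,2]^2$, and in which the horizontal axis consists of interior points of $\gamma$, traversed from left to right. For a large $j_0$, each $x_j$ with $j\ge j_0$ is reached from $x_{j_0}$ by a curve in $C_N\cap(-1,1)^2$. The union $Z$ of these curves is connected and misses $\gamma$. We may therefore assume that it lies above the axis.

By Lemma \ref{usc}, the $N$-segments to the points $(2,\varepsilon)$ converge to a part of $\gamma$ as $\varepsilon\searrow0$, and they cannot meet the axis. So for small $\varepsilon$, such a segment contains the graph of a positive function on $[-1,1]$ which passes below $x_{j_0}$. This graph contains no cut point, so $Z$ lies above it. That is impossible, since $q$ is in the closure of $Z$.

For $n\ge3$, take $s=2$ in Example \ref{ex3} and fix a small $t>0$. By \eqref{sing}, the points $(0,\xi,t,0,\dots,0)$ with small $\xi>0$ form a straight segment in $C_N$. Those with $\xi=1/j$ form a Cauchy sequence for $\delta$. Its limit in $\R^n$ is interior to $\Omega$, and by \eqref{sheets} it is not a cut point.
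\end{proof}

\section{The proof of Theorem D}

Let $M$ be a complete Riemannian surface and $x\in C_N$. By Remark \ref{tree} and Theorem \ref{top}, for small $\rho<u(x)$ the $\delta$-ball of radius $3\rho$ about $x$ lies in a set $W\subset C_N$ in which any two points $y,z$ are joined by a unique arc $[y,z]$. If $y,z$ belong to the closed $\delta$-ball of radius $\rho$, then almost shortest curves between them stay in $W$ and so contain $[y,z]$. Thus $[y,z]$ has length $\delta(y,z)$. This arc stays in the ball, since it lies in $[x,y]\cup[x,z]$. So the ball is an $\R$-tree. It is separable by Theorem A and complete by Theorem C.

For the converse, let $T$ be a bounded complete separable $\R$-tree. A single point is the cut locus of a circle, so we assume that $T$ is not a point. Fix a root $o$. Write $x\le y$ if $x\in[o,y]$, write $x\wedge y$ for the greatest common lower bound, and write $\|x\|$ for the distance from $o$ to $x$. Let $T'$ be the set of non-maximal points. It is dense in $T$.

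By boundedness, completeness and Zorn's lemma, every point lies below a maximal one. For $x\in T'$, the set $\{y\mid y>x\}$ is open and nonempty. By separability, there is therefore a finite or infinite sequence $m_1,m_2,\dots$ of distinct maximal points such that each $x\in T'$ lies below some $m_i$.

\begin{lemma}\label{int}
There are nonempty open intervals $I(x)\subset(0,1)$, $x\in T'$, such that $I(y)\subset I(x)$ if $x\le y$, and $I(x)\cap I(y)=\emptyset$ if $x$ and $y$ are incomparable.
\end{lemma}
\begin{proof}
Order the points $m$ of the sequence lexicographically by $(\|m\wedge m_i\|)_{i\ge1}$. This is a linear order $\prec$.

Let $m\ge x$ and $m'\not\ge x$ be points of the sequence, and put $w:=x\wedge m'$. The difference $\|m\wedge m_i\|-\|m'\wedge m_i\|$ is positive if $m_i\wedge x>w$, negative if $m_i\wedge m'>w$, and zero otherwise. So the order of $m$ and $m'$ does not depend on the choice of $m\ge x$. Hence $\{m_i\mid m_i\ge x\}$ is an interval for $\prec$.

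Let $J_i$ be the open interval of length $2^{-i}$ with left end $\sum_{m_j\prec m_i}2^{-j}$. These intervals are disjoint and arranged in the order $\prec$. We may take $I(x)$ to be the convex hull of $\bigcup_{m_i\ge x}J_i$.
\end{proof}

Write $I(y)=(\phi(y)-\theta(y),\phi(y)+\theta(y))$. The ends of $I(y)$ are monotone along each arc $[o,x)$. With $R:=1+\operatorname{diam}T$ and $\nu(\omega)=(\cos\omega,\sin\omega)$, we can therefore define
$$\iota(x):=\int_{[o,x]}\nu(\phi(y))\,dy,\qquad r(x):=R-\int_{[o,x]}\cos\theta(y)\,dy\ge1,$$
where $dy$ is arc length. Both maps are 1-Lipschitz, and $\iota$ preserves the lengths of arcs.

Let $D_x$ be the closed disc with center $\iota(x)$ and radius $r(x)$. Let $\Omega$ be the closed convex hull of all these discs, and put $N:=\partial\Omega$. Since $r\ge1$, the body $\Omega$ is the sum of a compact convex set and the unit disc. So $N$ is of class $C^{1,1}$.

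The support function of $D_x$ is
\begin{equation}\label{hx}
h_x(\omega)=R+\int_{[o,x]}\bigl(\cos(\omega-\phi(y))-\cos\theta(y)\bigr)\,dy .
\end{equation}
The integrand is positive if $\omega\in I(y)$, zero at the two ends of $I(y)$, and negative in all other directions. By Lemma \ref{int}, the set $A_\omega:=\{y\in T'\mid\omega\in I(y)\}$ is empty or an arc starting at $o$, with or without its upper end $x_\omega$. If it is empty we put $x_\omega:=o$.

It follows that $x$ maximizes $h_x(\omega)$ exactly when $x\ge x_\omega$ and the integrand vanishes almost everywhere on $[x_\omega,x]$. In particular, the set of maximizers is connected. The same is true for the maximizers over the compact subtree $T_j:=\bigcup_{i\le j}[o,m_i]$, by the same argument with $A_\omega\cap T_j$ in place of $A_\omega$.

\begin{lemma}\label{emb}
The map $\iota$ is an isometric embedding of $T$ into $(C_N,\delta)$, and $u\circ\iota=r$.
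\end{lemma}
\begin{proof}
Let $x\in T'$, and let $\omega$ be an end of $I(x)$. Then $A_\omega\subset[o,x]$, and the integrand in \eqref{hx} is nonnegative on $[o,x]$. So $x$ is a maximizer for $\omega$. Thus $D_x\subset\Omega$ touches $N$ at two points, and we get $\iota(x)\in\Sigma_N$ and $u(\iota(x))=r(x)$. If $x$ is maximal, then $\iota([o,x))$ is a curve of finite length in $C_N$. Hence $u(\iota(x))=r(x)\ge1$, and $\iota(x)\in C_N$ by Theorem C.

If $x<y$, then $r(x)>r(y)$, so $\iota(x)\ne\iota(y)$. If $x$ and $y$ are incomparable, put $w:=x\wedge y$. The sets $\bigcup_{w<v<x}I(v)$ and $\bigcup_{w<v<y}I(v)$ are disjoint open subintervals of $(0,1)$. The vectors $\iota(x)-\iota(w)$ and $\iota(y)-\iota(w)$ lie in the corresponding disjoint open convex sectors. So $\iota$ is injective.

The cut locus lies inside $\Omega$ and contains no Jordan curve, since an $N$-segment to a point enclosed by such a curve would have a cut point in its interior. Hence every curve in $C_N$ from $\iota(x)$ to $\iota(y)$ contains the arc $\iota([x,y])$. The length of this arc is the distance from $x$ to $y$ in $T$.
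\end{proof}

\begin{theorem}
The map $\iota$ is an isometry of $T$ onto $(C_N,\delta)$.
\end{theorem}
\begin{proof}
Let $z\in C_N$, and let $\Omega_j$ be the convex hull of the discs $D_x$, $x\in T_j$. These compact sets increase, and their union is dense in $\Omega$. So $z$ is interior to $\Omega_j$ for large $j$, and its distance $u_j$ from $\partial\Omega_j$ tends to $u(z)$.

Let $a=z+u_j\nu(\omega)$ be a nearest point of $\partial\Omega_j$. It lies on the support line of $\Omega_j$ with outer normal $\nu(\omega)$. Hence it is a convex combination of the contact points $\iota(x)+r(x)\nu(\omega)$, where $x$ maximizes $h_x(\omega)$ over $T_j$. These points form a connected subset of a line, so $a$ is one of them. Thus
$$z-\iota(x_j)=(r(x_j)-u_j)\,\nu(\omega)\qquad\text{for some }x_j\in T_j .$$

If $u_j>r(x_j)$, then $z\ne\iota(x_j)$ and $u(z)\ge u_j=u(\iota(x_j))+|z-\iota(x_j)|$. This is impossible, because $\iota(x_j)$ is a cut point. Hence $|z-\iota(x_j)|=r(x_j)-u_j$, and
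$$E(z,\iota(x_j))=u(z)-u_j\to0 .$$
By Lemma \ref{V} and Theorem \ref{top}, $\iota(x_j)\to z$ with respect to $\delta$. By Lemma \ref{emb}, $\{x_j\}$ is a Cauchy sequence in $T$, and its limit is mapped to $z$. So $\iota$ is surjective, and Theorem D is proved.
\end{proof}

\end{document}
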